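# Modular Priors Cannot Recover Causal Structure in High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many samples a Bayesian posterior needs to recover a Gaussian causal structure on $q$ variables from observational data and unknown general interventions. Most priors in use are *modular*: they factorize over parent sets, possibly after mixing over orderings. We prove that every such prior fails, on some sparse, well-conditioned and strongly locally faithful model, unless the sample size is of order $q$. With standard hyperparameters the posterior needs exponentially many samples, and it can confidently reverse almost every edge of an identifiable causal path. The cause is that deleting one node can enlarge an equivalence class exponentially. We show that this enlargement governs the sample size for each individual structure. Dividing the prior by the class size, which is computable in polynomial time, brings the sample size down to the optimal order $\log q$.

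## 1 Introduction

Bayesian causal discovery puts a prior on Directed Acyclic Graphs (DAGs) and reads causal conclusions from the posterior. Mascaro and Castelletti (2023) extended it to unknown *general* interventions, which may change the parent sets of their targets. They characterized the indistinguishable structures, built a score-equivalent marginal likelihood, and left consistency open. For fixed $q$, consistency is to be expected. Applications such as genomics, however, have more variables than observations, and the question is whether the posterior can be trusted there.

Consider the following DAG, where $h=\lfloor (q-5)/3\rfloor$, $1\le i\le h$, and all other nodes have no parents:

$$
\begin{gathered}
\mathrm{pa}(x_0)=\{a,a'\},\qquad \mathrm{pa}(b)=\mathrm{pa}(b')=\{x_h\},\\
\mathrm{pa}(x_i)=\{x_{i-1}\},\qquad \mathrm{pa}(y_i)=\{x_{i-1},x_i\},\qquad \mathrm{pa}(z_i)=\{x_i,y_i\}.
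\end{gathered}\tag{1}
$$

It is a chain of *diamonds* $\{x_{i-1},x_i,y_i,z_i\}$. The v-structure at $x_0$ identifies the whole path $x_0\to\cdots\to x_h$. Each diamond has two admissible orientations when entered at $x_{i-1}$, but three when entered at $x_i$. The true class therefore contains $2^h$ DAGs, while adding the single edge $a\to a'$ gives a class containing $3^h$ DAGs with the path reversed. The data penalize one superfluous edge only polynomially in the sample size, so the wrong class wins.

Our contribution has three parts. First, we prove that no modular prior escapes this phenomenon, however its weights are chosen. Second, we identify the graph parameter that governs the sample size for each true structure. Third, we prove matching upper bounds under unknown general interventions. With the degree, the signal strength and the number of contexts fixed, the worst-case sample sizes are as follows.

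| Prior | Samples needed |
|---|---|
| Beta–Bernoulli with fixed hyperparameters | at least $e^{cq}$ |
| Best modular prior | $\Theta(q)$ |
| Edge penalty divided by class size | $\Theta(\log q)$ |

### 1.1 Related Work

Modular priors underlie the methods of Heckerman, Geiger and Chickering (1995), Friedman and Koller (2003), Koivisto and Sood (2004) and Kuipers and Moffa (2017). It is well known that priors on DAGs favor large equivalence classes (Madigan et al., 1996; recently Nazari et al., 2026), and that priors on orderings favor DAGs with many orderings (Ellis and Wong, 2008). For uniformly random DAGs the average class size is bounded (Schmid and Sly, 2022). We know of no earlier proof that these biases destroy high-dimensional consistency.

Cao, Khare and Ghosh (2019) prove high-dimensional posterior consistency for a known ordering. Castelletti and Peluso (2023, 2024) prove posterior ratio consistency under hard interventions, comparing the truth with one competitor at a time.

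The closest work is by Zhou and Chang (2023). They prove selection consistency and rapid mixing for observational data with a prior on equivalence classes. Like van de Geer and Bühlmann (2013), they impose conditions on the minimal I-maps of all orderings. They name the control of class sizes as the obstacle to analyzing samplers on DAGs and orderings. Our lower bounds show that this obstacle belongs to those posteriors themselves.

### 1.2 Outline

Section 2 develops the graphical tools. Section 3 states the main results, and Section 4 explains how to implement the corrected prior. Section 5 concludes. All proofs are in the appendices.

## 2 Equivalence Classes under General Interventions

### 2.1 Preliminaries

**Definition 1.** A *structure* $H$ on $V=[q]$ consists of DAGs $H_1,\dots,H_K$ and target sets $T^1=\emptyset,T^2,\dots,T^K\subseteq V$ such that $\mathrm{pa}_{H_k}(j)=\mathrm{pa}_{H_1}(j)$ whenever $j\notin T^k$.

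A structure is described by its *mechanisms* $(j,J,S)$, each giving the parents $S$ of node $j$ in a *block* $J$ of contexts. Every node has a base mechanism, with $J=\{k:j\notin T^k\}$, and one mechanism with $J=\{k\}$ for each $k$ such that $j\in T^k$. We identify a DAG with the structure that has this DAG in every context and no targets.

The *links* of $H$ are:

- $(j,k)$, for each $j\in T^k$;
- $(\{i,j\},1)$, for each edge $i\to j$ of $H_1$;
- $(\{i,j\},k)$, for each edge $i\to j$ of $H_k$ with $j\in T^k$.

The *degree* of a node is the number of links containing it. The number of Gaussian parameters, $\dim H$, is $q$ plus the number of links.

Augment $H_k$ with a node $\zeta_k$ and the edges $\zeta_k\to j$, $j\in T^k$. We write $H\equiv H'$ if the augmented DAGs have the same skeleton and v-structures in every context, and $[H]$ for the class of $H$. This is the criterion for I-Markov equivalence of Mascaro and Castelletti (2023). The first claim below is a form of their transformational characterization.

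A *flip* replaces two mechanisms $(i,J,S)$ and $(j,J,S\cup\{i\})$ by $(j,J,S)$ and $(i,J,S\cup\{j\})$.

**Lemma 2.** $H\equiv H'$ if and only if they are joined by a sequence of flips. Consequently the links and the maximal in-degree are constant on classes, and so, for every function $\varphi$, is

$$\Phi(H)=\sum_{(j,J,S)\in H}\{\varphi(J,S\cup\{j\})-\varphi(J,S)\}.$$

Let $H-Z$ be obtained by deleting the nodes of $Z$ in all contexts. If $H-Z\equiv G-Z$, Lemma 2 gives

$$\Phi(H)-\Phi(G)=\{\Phi(H)-\Phi(H-Z)\}-\{\Phi(G)-\Phi(G-Z)\}.\tag{2}$$

The right side involves only the mechanisms that contain a node of $Z$, and their truncations $(j,J,S\setminus Z)$ for $j\notin Z$.

### 2.2 Local Faithfulness

Let $G$ be the true structure, with targets $T^k$. Each of its mechanisms is a linear regression with an independent centered Gaussian error, and context $k$ has covariance $\Sigma_k$. Let $\theta_k(j\mid S)=(\beta,v)$ be the coefficients and residual variance in the regression of $X_j$ on $X_S$ under $\Sigma_k$.

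A triple $(i,j,S)$ with $i,j\notin S$ is *exposed* in context $k$ in either of two cases:

- $i$ and $j$ are adjacent in $G_k$;
- they are non-adjacent and have a common neighbor in $G_k$ that is a collider inside $S$ or a non-collider outside $S$.

A pair $(j,S)$ with $j\notin S$ is *exposed* in context $k\ge2$ in any of three cases:

- $j\in T^k$;
- some $w\in T^k\setminus S$ is a parent of $j$ in $G_1$;
- some $w\in T^k\cap S$ is a child of $j$ in $G_1$ or in $G_k$.

**Definition 3.** Let $d,M\ge 1$ and $0<\gamma\le1$. The model is $(d,M,\gamma)$-*regular* if:

1. every node of $G$ has degree at most $d$;
2. every principal submatrix of every $\Sigma_k$ of order at most $d+2$ has eigenvalues in $[1/M,M]$;
3. for $|S|\le d$, each triple exposed in context $k$ has $|\mathrm{corr}_k(i,j\mid S)|\ge\gamma$, and each pair exposed in context $k$ has $\|\theta_k(j\mid S)-\theta_1(j\mid S)\|\ge\gamma$.

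For $K=1$, condition 3 is a quantitative form of adjacency and orientation faithfulness (Ramsey et al., 2006; Uhler et al., 2013). It excludes no structure.

**Proposition 4.** For each $d$ there is $\gamma_d>0$ such that every structure of degree at most $d$ carries a $(d,3,\gamma_d)$-regular model, with unit error variances at non-targets.

### 2.3 Stability of Equivalence Classes

Let $H$ have in-degree at most $d$, and fix a topological order of each $H_k$. Call $j$ *faulty* if, for some $k$ and with $S=\mathrm{pa}_{H_k}(j)$, one of the following holds:

- **(F1)** some $i\notin S$ precedes $j$, and $(i,j,S)$ is exposed in context $k$;
- **(F2)** $k\ge2$, $j$ is not a target of $H$ in context $k$, and $(j,S)$ is exposed in context $k$.

Let $t_1$ be the number of faulty nodes, $t_2$ the number of links of $H$ absent from $G$, and $t=t(H)=t_1+t_2$. Let $Z$ consist of the faulty nodes and the nodes of these extra links. A mechanism is *marked* if it contains a node of $Z$.

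**Proposition 5.** Suppose that $G$ has degree at most $d$. Then:

1. $H-Z\equiv G-Z$ and $|Z|\le2t$;
2. $\dim H-\dim G\ge t_2-dt_1$;
3. each of $H$ and $G$ has at most $3dt$ links meeting $Z$ and at most $5dt$ marked mechanisms;
4. given $G$, the set $Z$ and the marked mechanisms of $H$ determine $[H]$.

## 3 Bayesian Causal Discovery in High Dimensions

### 3.1 Model Formulation

We observe $n_k$ independent samples in context $k$. Put $n=\min_k n_k$, $N=\sum_k n_k$ and $L=\log(qN)$, with $q\ge8$. Constants $c,C>0$ depend only on $M$, and expectations are taken under the true model.

We use the BGe marginal likelihood (Geiger and Heckerman, 2002) with the Wishart prior $\mathcal W_q(q,I)$ chosen by Mascaro and Castelletti. It is $p(X\mid H)=\prod_{(j,J,S)\in H} m(j,J,S)$, where

$$m(j,J,S)=\pi^{-n_J/2}\,\frac{\Gamma\{(n_J+s+1)/2\}}{\Gamma\{(s+1)/2\}}\;|I+W_{SS}|^{-1/2}\;r^{-(n_J+s+1)/2}.\tag{3}$$

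Here $X^J$ collects the $n_J$ rows from the contexts in $J$, $s=|S|$, $W=(X^J)^\top X^J$, and $r=1+\min_\beta(\|X^J_j-X^J_S\beta\|^2+\|\beta\|^2)$.

We use two standard properties of (3). It is the integral of the regression likelihood against a proper normal–inverse-gamma prior. It also equals the ratio of marginal densities $p(X^J_{S\cup\{j\}})/p(X^J_S)$, so that $\log p(X\mid H)$ has the form $\Phi(H)$.

Write $p(H)$ for the prior and $p[H]$ for the prior mass of the class. On structures of in-degree at most $d$, define

$$p_\lambda(H)\propto e^{-\lambda\dim H},\qquad p^*_\lambda(H)\propto \frac{e^{-\lambda\dim H}}{|[H]|}.$$

### 3.2 Modular Priors

**Definition 6.** A prior is *modular* if its restriction to structures without targets, that is, to DAGs $D$, has one of the forms

$$p(D)\propto g(\text{skeleton of }D)\prod_j\rho_j(\mathrm{pa}_D(j)),\tag{M1}$$

$$p(D)\propto g(\text{number of edges of }D)\;\nu(D)\prod_j\rho_j(\mathrm{pa}_D(j)).\tag{M2}$$

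The functions $g$ and $\rho_j$ are arbitrary and non-negative. In (M2), $\nu$ is an arbitrary finite measure on the orderings of $V$, and $\nu(D)$ is the mass of the topological orders of $D$.

This covers all structure-modular and order-modular priors, $p_\lambda$, and the hierarchical prior of Mascaro and Castelletti. No symmetry between nodes is assumed, and the prior may be tuned to $q$ and the sample sizes.

**Theorem 7 (Impossibility).** There are absolute constants $c,C>0$ with the following property. For every $q$, $K$ and modular prior, there is a $(5,3,\gamma_5)$-regular model such that

$$\mathbb E\,p([G]\mid X)\le Ce^{-cq}\qquad\text{whenever } N\le cq .$$

The priors used in practice do much worse than this.

**Theorem 8 (Exponential sample size and reversal).** Let $G$ be the DAG (1), with the parameters of Proposition 4, and let $G^+$ be $G$ with the edge $a\to a'$ added.

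(a) If the prior gives equal mass to Markov equivalent DAGs, then for all $K$ and $N$,

$$\mathbb E\,p([G]\mid X)\le (N+1)\,(2/3)^h\,p(G)/p(G^+).$$

(b) Let $K=1$ and use $p_\lambda$ with $d=5$, $\lambda\ge CL$ and $n\ge C\lambda$. The expected posterior probability that the DAG contains all but at most $10\lambda$ of the $h$ reversed edges $x_i\to x_{i-1}$ is at least $1-1/(qN)$.

With a $\mathrm{Beta}(a_{\mathcal D},b_{\mathcal D})$ hyperprior on the edge probability, as in Mascaro and Castelletti, $p(G)/p(G^+)\le b_{\mathcal D}+q^2$. For $q=500$ and $b_{\mathcal D}=1$, even $10^{20}$ observations leave the true class with expected posterior probability below $10^{-3}$.

In part (b), one can take $\lambda=o(q)$ as long as $\log n=o(q)$. The posterior then reverses almost the whole path, although every edge of it is identifiable.

### 3.3 The Sample Size for a Given Structure

Define the *fragility* of $G$ as

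$$\Lambda(G)=\max\Big\{0,\ \max_{\emptyset\ne Z\subseteq V}\frac1{|Z|}\log\frac{|[G-Z]|}{|[G]|}\Big\}.$$

**Theorem 9.** Let the model be $(d,M,\gamma)$-regular, and use the prior $p_\lambda$. Write $\Lambda=\Lambda(G)$.

(a) If $\lambda\ge C(d^2L+\Lambda)$ and $n\ge Cd\lambda/\gamma^2$, then $\mathbb E\,p([G]\mid X)\ge1-1/(qN)$.

(b) If $n\ge CdL$ and $N\le\Lambda/(Cd)$, then $\mathbb E\,p([G]\mid X)\le 1/(qN)+e^{-\Lambda/2}$ for every $\lambda\ge0$.

Fix $d,M,\gamma$ and $K$, and take equal $n_k$. The best edge penalty then needs of order $\Lambda(G)$ samples, up to an additive $O(\log q)$. A member of a class is determined by orienting its edge links, so $\Lambda(G)\le dq$. Hence the linear rate in Theorem 7 is attained by a modular prior.

Interventions do not remove the problem. Drop $a,a'$ from (1), and identify the path by intervening on $x_0$ in a second context. The class still has $2^h$ members, while deleting $x_0$ leaves a class with at least $3^{h-1}$. The fragility is again of order $q$.

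### 3.4 Priors on Equivalence Classes

**Theorem 10.** Let the model be $(d,M,\gamma)$-regular, and use the prior $p_\lambda^*$. If $\lambda\ge Cd^2L$ and $n\ge Cd\lambda/\gamma^2$, then $\mathbb E\,p([G]\mid X)\ge1-1/(qN)$.

Thus $n\gtrsim d^3\gamma^{-2}\log(qN)$ suffices, for any number of contexts and unknown targets.

For fixed $K$, the dependence on $q$ and $\gamma\le1/2$ is optimal among all estimators. Place a single edge of correlation $\gamma$ on one of $\lfloor q/2\rfloor$ disjoint pairs. Each resulting model is within Kullback–Leibler divergence $\gamma^2$ of $\mathcal N(0,I)$ per observation. Fano's inequality therefore requires $N\gtrsim\gamma^{-2}\log q$.

## 4 MCMC Scheme

A Metropolis–Hastings sampler for the posterior under $p_\lambda$ targets the posterior under $p^*_\lambda$ once the acceptance ratio for a move from $H$ to $\widetilde H$ is multiplied by $|[H]|/|[\widetilde H]|$. Each step remains polynomial.

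**Proposition 11.** The size $|[H]|$ can be computed in time polynomial in $q$ and $K$.

## 5 Discussion

Score equivalence gives equivalent structures the same marginal likelihood. The posterior mass of a class then multiplies this common value by a prior mass that can change exponentially after a local edit. No modular prior can compensate for this, whereas dividing by the class size does.

### 5.1 Future Developments

The lower bounds are worst-case statements, and the fragility of real networks is unknown. We have not optimized the dependence on $d$, and we prove nothing about mixing times. The main step of Theorem 7, Lemma 12 below, concerns only the prior, so it should also be useful for categorical data.

## Appendix A. Proofs of Section 2

We use two results of Chickering (1995). Reversing a covered edge gives a Markov equivalent DAG. Two Markov equivalent DAGs are joined by covered reversals of exactly the edges on which they disagree, each reversed once.

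**Proof of Lemma 2.** A flip with block $J$ leaves the contexts outside $J$ unchanged. In each context of $J$ it reverses an edge covered in the augmented DAG. It therefore gives an equivalent structure.

Conversely, let $H\equiv H'$, so that the targets agree. Suppose that $w\to j$ in $H_1$, with $w\in T^k$ and $j\notin T^k$. This edge is in $H_k$, and $\zeta_k\to w\to j$ is not a v-structure. So $w\to j$ is in $H'_k$, and hence in $H'_1$. The same holds with $H$ and $H'$ exchanged. Thus $H_1$ and $H_1'$ disagree only on edges whose endpoints have the same base block, and Chickering's sequence between them consists of flips.

After these flips, the non-targets of each context $k$ have the same parents as in $H'_k$. The remaining disagreements are between targets, and Chickering's sequence removes them by flips with block $\{k\}$.

Finally, a flip preserves the links and the parent-set sizes. Before and after it, the two mechanisms contribute $\varphi(J,S\cup\{i,j\})-\varphi(J,S)$ to $\Phi$. ∎

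**Proof of Proposition 4.** The union of the skeleta has degree at most $d$. Color it with colors $\chi(j)\in\{0,\dots,d^2\}$ so that nodes within distance two differ. Give every edge between $i$ and $j$ the coefficient $\beta_{ij}=\varepsilon\,4^{-\chi(i)-\chi(j)}$. Let the error variance $D_j$ be 2 at targets and 1 otherwise. In this proof, constants depend only on $d$, and $\varepsilon$ is small.

In a given context, with coefficient matrix $B$, the precision matrix is $\Omega=(I-B)D^{-1}(I-B)^\top=D^{-1}+O(\varepsilon)$ in operator norm. So the eigenvalues of $\Sigma$ lie in $[1/3,3]$. For every $A\subseteq V$, the Schur complement formula gives

$$\Psi:=(\Sigma_{AA})^{-1}=\Omega_{AA}-\Omega_{AA^c}D_{A^cA^c}\Omega_{A^cA}+O(\varepsilon^3).$$

*Exposed triples.* Take $A=S\cup\{i,j\}$. If $i\to j$, then $\Psi_{ij}=-\beta_{ij}/D_j+O(\varepsilon^2)$, and symmetrically if $j\to i$. If $i,j$ are non-adjacent, then

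$$\Psi_{ij}=\sum_w\pm\kappa_w\beta_{iw}\beta_{wj}+O(\varepsilon^3),\qquad \kappa_w\in[1/4,2],$$

where $w$ ranges over the common neighbors that are colliders in $S$ or non-colliders outside $S$. These have distinct colors, and $\beta_{iw}\beta_{wj}$ is proportional to $16^{-\chi(w)}$. Since $1/4>2/15$, the term of smallest color dominates. So the partial correlation has modulus at least $c\varepsilon^2$.

*Exposed pairs.* Take $A=S\cup\{j\}$. Row $j$ of $\Psi$ is $(1,-\beta)/v$, a Lipschitz function of $\theta(j\mid S)$ on the relevant range. It suffices to show that this row changes by at least $c\varepsilon^2$ between contexts 1 and $k$.

- If $j\in T^k$, then $\Psi_{jj}$ changes by $1/2+O(\varepsilon^2)$.
- Otherwise, suppose that a target $w\in S$ is a child of $j$ in $G_1$ or $G_k$. Then $w$ is a parent of $j$ in neither. Up to $O(\varepsilon^2)$, the entry $\Psi_{jw}$ is $-\beta_{jw}$ or $0$ in context 1, and $-\beta_{jw}/2$ or $0$ in context $k$. These are not both zero.
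- In the remaining case, use
$$\Psi_{jj}=1+\sum_{w\in S\text{ child of }j}\beta_{jw}^2/D_w-\sum_{w\notin S\text{ parent of }j}\beta_{wj}^2D_w+O(\varepsilon^3).$$
The first sum is the same in both contexts. The second is larger by at least $c\varepsilon^2$ in context $k$. ∎

**Proof of Proposition 5.** *Step 1: every link of $G$ without a faulty node is a link of $H$.* Let $i,j$ be non-faulty. If $j\in T^k$, then $j$ is a target of $H$ in context $k$, by (F2). If $i,j$ are adjacent in $G_k$, they are adjacent in $H_k$, since otherwise the later one satisfies (F1). This settles the links $(j,k)$ and $(\{i,j\},1)$.

Now let $i\to j$ in $G_k$, with $j\in T^k$. If $H_k$ has $i\to j$, the link is in $H$. If it has $j\to i$, then $(i,\mathrm{pa}_{H_k}(i))$ is exposed. So $i$ is a target of $H$ in context $k$, and the link is again in $H$.

Hence at most $dt_1$ links of $G$ are missing from $H$, which proves claim 2. Moreover, $G$ and $H$ have the same links, and so the same targets, outside $Z$.

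*Step 2: skeleta outside $Z$.* By Step 1, nodes adjacent in $G_k$ are adjacent in $H_k$. Conversely, let $i\to j$ in $H_k$. If $k=1$ or $j\in T^k$, the corresponding link gives adjacency in $G_k$. Otherwise $i\to j$ is in $H_1$, so $i,j$ are adjacent in $G_1$. That edge survives in $G_k$ unless it is $j\to i$ with $i\in T^k$. In that case $j$ would satisfy (F2).

*Step 3: v-structures outside $Z$.* Let $i-w-j$ be unshielded, with $i$ preceding $j$ in $H_k$, and put $S=\mathrm{pa}_{H_k}(j)$. Then $w$ is a collider in $H_k$ exactly when $w\notin S$. Since $(i,j,S)$ is not exposed, the same is true in $G_k$.

Next let $\zeta_k\to w-j$, with $j\notin T^k$. Since $(j,S)$ is not exposed, $w\to j$ in $G_k$ exactly when $w\in S$, that is, when $w\to j$ in $H_k$. Together with $|Z|\le t_1+2t_2$, this proves claim 1.

*Step 4: counting.* In either structure, at most $d|Z|+t_2\le3dt$ links meet $Z$. Each marked mechanism is the base mechanism of a node of $Z$ or accounts for one of these links, with different mechanisms accounting for different links. This proves claim 3.

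The marked mechanisms give all adjacencies and targets that involve $Z$. They also give every v-structure that involves $Z$, because the mechanism of its middle node is marked. All other adjacencies and v-structures are those of $G$. This proves claim 4. ∎

## Appendix B. Proofs of Section 3

### B.1 Lower Bounds

A connected DAG without v-structures has a unique source, since a shortest path between two sources would contain a v-structure. Every node descends from the source. So at a cut vertex, all edges into parts not containing the source point away from that vertex.

Consider a diamond on $\{x,x',y,z\}$, with all edges present except $x-z$. Its orientations without v-structures include the following.

- With source $x$ there are exactly two. The triangle $\{x,x',y\}$ has source $x$, and $\mathrm{pa}(z)=\{x',y\}$.
- With source $x'$ there are exactly three. Two have a triangle with source $x'$ and $\mathrm{pa}(z)=\{x',y\}$. The third has $z\to y\to x$.

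In every DAG equivalent to (1), the node $x_0$ has no parents besides $a,a'$. Hence each diamond has source $x_{i-1}$, and these orientations can be chosen independently. This gives $|[G]|=2^h$. The DAG $G^+$ has no v-structure, and taking $x_h$ as the source gives $|[G^+]|\ge3^h$.

**Lemma 12.** For every modular prior there are DAGs $G,H$ of degree at most 5 and in-degree at most 2, and a set $Z$ with $|Z|\le2$, such that

$$G-Z\equiv H-Z,\qquad p[G]\le(2/3)^{h/2}\,p[H].$$

**Proof.** *Case (M1).* Set aside nodes $a,a',b,b',x_h$. We name the other nodes for $i=h,\dots,1$ in turn. Given $x'=x_i$, take three unused nodes, and for two of them put

$$\langle uw\rangle=\rho_u(\{x'\})\,\rho_w(\{x',u\}).$$

Every tournament on three nodes has a Hamiltonian path. So we can name the three nodes $z=z_i$, $y=y_i$ and $x=x_{i-1}$ in such a way that

$$\langle zy\rangle\ge\langle yz\rangle,\qquad\langle yx\rangle\ge\langle xy\rangle .$$

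Let $A_i$ and $A_i'$ be the total weights of the orientations of the triangle $\{x,x',y\}$ with source $x$ and $x'$ respectively, omitting the factor of the source. Define $B_i$ and $B_i'$ in the same way for the diamond. With $\kappa=\rho_z(\{x',y\})$,

$$A_i'=\langle yx\rangle+\langle xy\rangle,\qquad B_i=\kappa A_i,\qquad B_i'=\kappa A_i'+\langle zy\rangle\,\rho_x(\{x',y\}).$$

The last term is at least $\langle yz\rangle\rho_x(\{x',y\})=\kappa\langle yx\rangle\ge\kappa A_i'/2$. Therefore

$$B_i'A_i\ge\tfrac32\,B_iA_i'.\tag{4}$$

Consider two skeleta. The first, $\Diamond$, is that of (1). The second, $\triangle$, is obtained from it by isolating every $z_i$. On each, let $F$ be the class whose only v-structure is $a\to x_0\leftarrow a'$, and $R$ the class whose only v-structure is $b\to x_h\leftarrow b'$. The class masses factorize along the chain:

$$
\begin{aligned}
p[F_\Diamond]&=g_\Diamond\,\kappa_F\textstyle\prod_iB_i,&\quad p[R_\Diamond]&=g_\Diamond\,\kappa_R\textstyle\prod_iB_i',\\
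p[F_\triangle]&=g_\triangle\,\kappa_F\textstyle\prod_iA_i,&\quad p[R_\triangle]&=g_\triangle\,\kappa_R\textstyle\prod_iA_i'.
\end{aligned}
$$

Here $g_\Diamond,g_\triangle$ collect the normalizing constant, the skeleton factor and the factors of isolated nodes. The constants $\kappa_F,\kappa_R$ collect the factors of $a,a',b,b'$ and of the collider. By (4),

$$p[R_\Diamond]\,p[F_\triangle]\ge(3/2)^h\,p[F_\Diamond]\,p[R_\triangle].$$

So the required inequality holds with $([G],[H])=(F_\Diamond,R_\Diamond)$ or $(R_\triangle,F_\triangle)$. Deleting $Z=\{a,b\}$ removes all v-structures, so $G-Z\equiv H-Z$.

*Case (M2).* Let $G$ consist of $a\to x_0\leftarrow a'$ and the path $x_0\to w_1\to\cdots\to w_{2h}$, with other nodes isolated. Obtain $H$ by replacing $w_h\to w_{h+1}$ with $x_0\to w_{h+1}$, and take $Z=\{w_{h+1}\}$. Each DAG is alone in its class. They have the same number of edges, so $g$ cancels.

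Assume first that $\rho$ and $\nu$ are positive, and relabel both DAGs by a uniformly random permutation $\sigma$. They have the same multiset of in-degrees, so $\sum_j\log\rho_j$ has the same mean for both.

The topological orders of $H$ split into $\binom{2h}{h}$ disjoint sets, according to how its two arms are interleaved. Each set consists of the topological orders of a relabeled copy of $G$. The arithmetic–geometric mean inequality gives

$$\mathbb E_\sigma\log\nu(\sigma H)\ge\log\binom{2h}{h}+\mathbb E_\sigma\log\nu(\sigma G).$$

Hence some labeling has $p(H)\ge2^hp(G)$. If $\rho$ or $\nu$ has zeros, add $\varepsilon$ to all their values and let $\varepsilon\to0$ along a subsequence on which the labeling is constant. ∎

**Proof of Theorem 7.** Take $G,H$ from Lemma 12, and parameters for $G$ from Proposition 4. If $p[G]=0$ there is nothing to prove. Otherwise

$$p([G]\mid X)\le(2/3)^{h/2}\,p(X\mid G)/p(X\mid H).$$

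By (2), the logarithm of this Bayes factor is a signed sum of a bounded number of terms $\log m(j,[K],S)$ with $|S|\le2$. We bound each term, for $u\ge0$.

The ratio of $m$ to the true conditional density of $X_j$ given $X_S$ has mean one, and that density is at most $e^{CN}$. So $\log m\le CN+u$ with probability at least $1-e^{-u}$.

In the other direction, insert into (3) Stirling's bound and the inequalities $\log r\le\log N+W_{jj}/N$ and $\log|I+W_{SS}|\le\mathrm{tr}\,W_{SS}$. This gives

$$\log m\ge-C(N+W_{jj}+\mathrm{tr}\,W_{SS}).$$

By a Chernoff bound, the right side is at least $-C(N+u)$ with probability at least $1-e^{-u}$. Thus

$$\mathbb E\,p([G]\mid X)\le Ce^{-u}+(2/3)^{h/2}e^{C(N+u)}.$$

Take $u=cq$ with $c$ small enough. ∎

**Proof of Theorem 8(a).** Only the mechanism of $a'$ differs between $G$ and $G^+$. In (3), adding the parent $a$ does not increase $r$, which is initially $1+W_{a'a'}$. It multiplies the gamma factor by $\sqrt\pi\,\Gamma\{(N+2)/2\}/\Gamma\{(N+1)/2\}\ge1$. Hence

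$$p(X\mid G)/p(X\mid G^+)\le\{(1+W_{aa})(1+W_{a'a'})\}^{1/2}.$$

The right side has mean at most $N+1$. Multiply by $p[G]/p[G^+]\le(2/3)^hp(G)/p(G^+)$. ∎

### B.2 Local Gaussian Estimates

Fix $j$ and $S$. Let $\ell_J(\theta)$ be the log-likelihood of the regression of $X^J_j$ on $X^J_S$, and $\hat\theta_J=(\hat\beta,\hat v)$ its maximizer. Let $\theta_J$ be the regression parameter of the pooled covariance $\Sigma_J=\sum_{k\in J}n_k\Sigma_k/n_J$.

**Lemma 13.** Let the model be $(d,M,\gamma)$-regular, with $n\ge CdL$. There is an event $\mathcal E$ of probability at least $1-1/(2qN)$ on which, for all $j$ and $|S|\le d+1$:

1. for every nonempty $J$, $\ell_J(\hat\theta_J)-CdL\le\log m(j,J,S)\le\ell_J(\hat\theta_J)$ and $|\log m(j,J,S)|\le CN$;
2. if $J$ is a block of $G$, then $|\log m(j,J,S)-\ell_J(\theta_J)|\le CdL$;
3. for all $k$ and $\theta$, $\ell_k(\theta)\le\ell_k(\theta_k)-cn\min\{\|\theta-\theta_k\|^2,1\}+CdL$.

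**Proof.** Put $\hat\Sigma_J=(X^J)^\top X^J/n_J$. Let $\mathcal E$ be the event that

$$\|(\hat\Sigma_J-\Sigma_J)_{AA}\|\le\varepsilon_J:=C(dL/n_J)^{1/2}$$

for all $|A|\le d+2$ and all $J$ that are singletons or blocks of $G$. There are at most $q+K$ such $J$. Apply Bernstein's inequality for sub-exponential variables to the quadratic form at each point of a $1/4$-net of size $9^{d+2}$ (Vershynin, 2018, Chapters 2 and 4). A union bound gives the stated probability.

On $\mathcal E$, each $(\hat\Sigma_k)_{AA}$ has eigenvalues in $[1/(2M),2M]$. By convexity, so does $(\hat\Sigma_J)_{AA}$ for every nonempty $J$. On such matrices, $(\beta,v)$ is a bounded Lipschitz function of the matrix and $v\ge1/(2M)$, with constants depending only on $M$.

For claim 1, the upper bound holds because $m$ is an average of likelihoods. For the lower bound, use in (3) the estimates

$$r\le n_J\hat v+C,\qquad \log|I+W_{SS}|\le CdL,\qquad \log\Gamma\{(s+1)/2\}\le CdL,$$

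$$\log\Gamma\{(n_J+s+1)/2\}\ge(n_J/2)\log\{n_J/(2e)\}-CL .$$

They give $\log m\ge-(n_J/2)\log(2\pi e\hat v)-CdL=\ell_J(\hat\theta_J)-CdL$. The bound $|\log m|\le CN$ follows.

Next, with $\psi(u)=u-1-\log u$,

$$\ell_J(\hat\theta_J)-\ell_J(\theta)=\frac{n_J}2\Big\{\psi(\hat v/v)+\frac{(\beta-\hat\beta)^\top(\hat\Sigma_J)_{SS}(\beta-\hat\beta)}{v}\Big\}.$$

For the sets $J$ used in defining $\mathcal E$, we have $\|\hat\theta_J-\theta_J\|\le C\varepsilon_J$. So this difference is at most $CdL$ at $\theta=\theta_J$, which gives claim 2.

For every $\theta$, the difference is at least $cn_J\min\{\|\theta-\hat\theta_J\|^2,1\}$. To see this, treat separately the cases where $v$ lies inside and outside $[\hat v/2,2\hat v]$. Claim 3 follows from the triangle inequality. ∎

### B.3 Upper Bounds and Reversal

Fix, independently of the data, a representative $H$ of each class of in-degree at most $d$, together with its topological orders. Put

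$$w(H)=e^{-\lambda(\dim H-\dim G)}\,\frac{p(X\mid H)}{p(X\mid G)}.$$

**Lemma 14.** If the model is $(d,M,\gamma)$-regular, $\lambda\ge Cd^2L$ and $n\ge Cd\lambda/\gamma^2$, then

$$\mathbb E\Big[\mathbf 1_{\mathcal E}\sum_{[H]\ne[G]}e^{\lambda t(H)/2}\,w(H)\Big]\le\frac1{2qN}.$$

**Proof.** We compare $p(X\mid H)$ with a probability density $Q_H$ and use that a likelihood ratio has mean one, in the manner of Barron and Cover (1991).

*The density $Q_H$.* It has one factor for each mechanism $(j,J,S)$ of $H$. An unmarked mechanism contributes $\exp\ell_J(\theta_J)$, and a marked one contributes $m(j,J,S)$.

For each faulty node $j$, choose one fault and modify the factor of the corresponding mechanism, which is marked. Write $p_k$ for true conditional densities in context $k$, and set $m(j,\emptyset,S)=1$. The modified factors are

$$\text{(F1)}\quad m(j,J\setminus\{k\},S)\;p_k(X^k_j\mid X^k_{S\cup\{i\}}),$$

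$$\text{(F2)}\quad m(j,J\setminus\{1,k\},S)\;p_1(X^1_j\mid X^1_S)\;p_k(X^k_j\mid X^k_S).$$

The added edges $i\to j$ respect the order of $H_k$. So $Q_H$ is a mixture of densities that factorize along a DAG in each context. If $P$ is the true density of $X$, then $\mathbb E(Q_H/P)=1$.

*The gain from each fault.* Since $m$ is an average of likelihoods, the rows of the removed contexts can be split off from $m(j,J,S)$ by bounding their likelihood by its supremum.

For (F1), view $\theta$ as a parameter for the regression on $S\cup\{i\}$, with coefficient zero at $i$. The true coefficient has modulus at least $\gamma/M$. For (F2), every $\theta$ is at distance at least $\gamma/2$ from $\theta_1$ or from $\theta_k$. In both cases Lemma 13(3) shows that, on $\mathcal E$, $m(j,J,S)$ is at most $e^{-cn\gamma^2+CdL}$ times the modified factor.

*Cancellation.* Put $\eta(j,J,S)=\log m(j,J,S)-\ell_J(\theta_J)$. For a mechanism of $G$, the parameter $\theta_J$ is the true one. Hence, on $\mathcal E$,

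$$\log\frac{p(X\mid H)}{p(X\mid G)}\le\log\frac{Q_H}P-(cn\gamma^2-CdL)\,t_1+\sum_{\text{unmarked in }H}\eta-\sum_{\text{all of }G}\eta .$$

Now $\eta(j,J,S)=\varphi(J,S\cup\{j\})-\varphi(J,S)$, where $\varphi(J,A)$ is $\log p(X^J_A)$ minus the log-likelihood of $X_A^J$ under $\mathcal N(0,(\Sigma_J)_{AA})$. By Lemma 2 and Proposition 5, the sums of $\eta$ over $H-Z$ and $G-Z$ are equal.

The two sums in the display differ from these only by the marked mechanisms of $G$ and by truncations of marked mechanisms of nodes outside $Z$. There are at most $15dt$ such terms, and each has a block of $G$. By Lemma 13(2), they total at most $Cd^2Lt$.

Combining this with Proposition 5(2) and $cn\gamma^2\ge(d+1)\lambda$, we obtain on $\mathcal E$

$$w(H)\le(Q_H/P)\,e^{-(\lambda-Cd^2L)t}.$$

*Summation.* A mechanism is specified by its node, one context label and its parents. By Proposition 5, the number of classes with a given $t$ is at most

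$$(q+1)^{2t}\{1+qK(q+1)^d\}^{5dt}\le e^{Cd^2Lt},$$

and $t\ge1$ unless $H\equiv G$. The expectation in the lemma is therefore at most $\sum_{t\ge1}e^{-(\lambda/2-Cd^2L)t}\le1/(2qN)$. ∎

**Proof of Theorem 10.** Under $p_\lambda^*$, the posterior odds against $[G]$ are $\sum_{[H]\ne[G]}w(H)$. Apply Lemmas 13 and 14. ∎

**Proof of Theorem 9.** (a) A member $H'$ of $[H]$ is determined by $H'-Z\in[G-Z]$ and the orientations of the edge links meeting $Z$. By Proposition 5,

$$|[H]|/|[G]|\le e^{\Lambda|Z|}\,2^{3dt}\le e^{(2\Lambda+3d)t}\le e^{\lambda t/2}.$$

The posterior odds against $[G]$ are $\sum_{[H]\neq[G]} w(H)\,|[H]|/|[G]|$. Apply Lemmas 13 and 14.

(b) Let $Z$ attain $\Lambda$, and let $H$ be $G-Z$ with the nodes of $Z$ restored as isolated non-targets. Then $\dim H\le\dim G$ and $|[H]|=|[G-Z]|=e^{\Lambda|Z|}|[G]|$.

By (2), the log Bayes factor has at most $Cd|Z|$ terms. On $\mathcal E$ each is at most $CN$ in modulus, by Lemma 13(1). So on $\mathcal E$,

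$$p([G]\mid X)\le e^{-|Z|(\Lambda-CdN)}\le e^{-\Lambda/2}.\qquad∎$$

**Proof of Theorem 8(b).** Put $u=10\lambda$, and call a DAG *exceptional* if it lacks $x_i\to x_{i-1}$ for more than $u$ indices $i$. We may assume $u<h$. We count the exceptional members of a class $[H]\ne[G]$, with $t\ge1$ and $Z$ as in Proposition 5.

At most $4t$ diamonds meet $Z$. The others form at most $5t$ runs of consecutive diamonds, and at most $25t$ edges of $H$ lie outside these runs. On each run, every member of $[H]$ has the skeleton of $G$ and no v-structure, so it has a unique source there.

Specify, in each run, a diamond containing the source and its orientation. This gives at most $32h$ choices per run. Each diamond to its left has three possible orientations, all containing $x_i\to x_{i-1}$. Each diamond to its right has two. An exceptional DAG has at least $u-9t$ diamonds of the second kind. So the number of exceptional members is at most

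$$(32h)^{5t}\,2^{25t}\,3^h(2/3)^{u-9t}\le3^h(2/3)^u\,e^{\lambda t/2}.$$

The class $[G]$ itself has $2^h\le3^h(2/3)^u$ members.

On $\mathcal E$, Lemma 13(1) gives $p(X\mid G^+)\ge e^{-CL}p(X\mid G)$, since adding a parent cannot lower the maximized likelihood. Thus $|[G^+]|\,w(G^+)\ge3^he^{-2\lambda}$. By Lemma 14, the expected posterior mass of the exceptional DAGs is at most

$$\frac1{2qN}+2\,(2/3)^{10\lambda}e^{2\lambda}\le\frac1{2qN}+2e^{-2\lambda}\le\frac1{qN}.\qquad∎$$

## Appendix C. Proofs of Section 4

**Proof of Proposition 11.** Whether a flip is available depends only on the two mechanisms that it changes. The flips of base mechanisms, and the flips with block $\{k\}$ for each $k\ge2$, act on disjoint sets of mechanisms. By Lemma 2, $[H]$ is the product of the $K$ corresponding orbits.

By Chickering's results, the base orbit consists of the DAGs Markov equivalent to $H_1$ that agree with it on every edge with exactly one endpoint in some $T^k$. The orbit for $k\ge2$ corresponds to the DAGs Markov equivalent to $H_k$ that agree with it on every edge with an endpoint outside $T^k$.

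Each of these is an interventional Markov equivalence class in the sense of Hauser and Bühlmann (2012, Theorem 10). The target family is $\{T^1,\dots,T^K\}$ in the first case. In the second it consists of $\emptyset$ and the singletons outside $T^k$. Wienöbst, Bannach and Liśkiewicz (2023) compute the size of any such class in polynomial time. ∎
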